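\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\kk{\Bbbk}
\def\BB{\mathcal{B}}
\def\LL{\mathcal{L}}
\def\bB{\mathbf{B}}
\def\bb{\mathfrak{b}}
\def\gg{\mathfrak{g}}
\def\te{\tilde e}
\def\wt{\operatorname{wt}}
\def\gr{\operatorname{gr}}
\def\tp{\mathrm{top}}

\addtocounter{section}{-1}

\begin{document}

\title[Perfect bases without highest weight vectors]{Perfect Bases without Highest Weight Vectors:\\ From Associated Crystals to Local Systems}
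\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Kazhdan proved that two perfect bases of a locally finite module have isomorphic crystals, provided that they contain the same highest weight vectors. We determine what happens without these hypotheses, over an arbitrary field. A module with a perfect basis carries a canonical {\it reduced crystal} and a canonical {\it local system} on it. The crystals of its perfect bases are exactly the coverings of the reduced crystal which are given by monomial frames of the local system.

We deduce a uniqueness theorem whose hypotheses concern only one basis and do not involve highest weights. It applies to extremal weight modules of every level over affine algebras. It also applies to modules with a good filtration in every characteristic, for which we construct perfect bases. Unconditional uniqueness is false for Borel subalgebras, in level zero, and in each positive characteristic.
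\end{abstract}

\maketitle

\section{Introduction}

Perfect bases were introduced by Berenstein and Kazhdan \cite{BK} in order to attach a Kashiwara crystal to a module without deforming the module. The purpose of this paper is to find out exactly how much of the crystal is independent of the basis.

Let $V$ be a locally finite complex weight module over an algebra generated by operators $e_i$, $i\in I$, and let $V^+=\bigcap_i\ker e_i$. By \cite[Main Theorem 5.37]{BK}, two perfect bases $\bB,\bB'$ of $V$ have isomorphic crystals if
\begin{equation}\label{eq:BK}
\bB\cap V^+=\bB'\cap V^+\ .
\end{equation}
For a complex reductive Lie algebra, complete reducibility allows one to arrange \eqref{eq:BK} by an automorphism of $V$, so the crystal depends on $V$ alone \cite[Main Theorem 5.55]{BK}. This argument says nothing when $V^+=0$, and it leaves \eqref{eq:BK} in place when $V$ is not semisimple.

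We work over any field and assume neither \eqref{eq:BK}, nor local finiteness, nor finite weight multiplicities. To a module $V$ which has a perfect basis we attach a crystal $\overline\BB(V)$ and a local system $\LL(V)$ on it, both independent of the basis. The crystal of every perfect basis covers $\overline\BB(V)$, and Main Theorem \ref{th:classification} lists the coverings which occur: they correspond to the bases in which the monodromy of $\LL(V)$ is monomial. The theorem of Berenstein and Kazhdan is a special case (Remark \ref{rem:BK}). It follows that if {\it one} perfect basis is {\it normalized} and {\it aperiodic}, then all perfect bases have isomorphic crystals (Main Theorem \ref{th:unique}). This extends \cite[Main Theorem 5.55]{BK} in two directions.

\smallskip
\noindent$\bullet$ Let $G$ be a split reductive group over any field. Every $G$-module with a good filtration has a perfect basis, and the crystal does not depend on the choice of such a basis (Main Theorem \ref{th:good}). This covers tilting modules and $\kk[G]$.

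\noindent$\bullet$ Let $\gg$ be an affine algebra and $\lambda$ an integral weight of any level. Every dual perfect basis of the extremal weight module $V(\lambda)$ has Kashiwara's crystal $B(\lambda)$. The analogous statement holds for the tensor product of a highest and a lowest weight module (Main Theorem \ref{th:affine}).

\smallskip
Some hypothesis is needed in each setting. We exhibit non-isomorphic crystals for one module over a Borel subalgebra (Example \ref{ex:Borel}), over $SL_2^3$ in each positive characteristic (Proposition \ref{pr:char p}), and over a loop algebra (Example \ref{ex:loop}). For extremal weight modules of indefinite type we obtain uniqueness only up to coverings; see Section \ref{sect:open}.

The closest earlier results are the versions of \cite[Main Theorem 5.37]{BK} for generalized Kac--Moody algebras \cite{KOP}, for dual perfect bases \cite{KKKS}, and for biperfect bases of $\CC[U]$ \cite{BKK}. In all of them the weights are bounded above and the two bases are matched at the top. Outside the highest weight setting, Lee \cite{Lee} has identified the crystal of one particular basis, which comes from the categorified quantum group. Good bases, a weaker notion than perfect ones, were obtained from good filtrations by Mathieu \cite{Ma}.

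Several of our tools are borrowed. Moving the entries of a transition matrix along strings is an idea of Baumann \cite{Ba}. The filtration in Section \ref{sect:local} is modelled on the functorial filtrations of Gelfand and Ponomarev \cite{GP}, and reduced crystals are analogues of the minimal quotients used in the theory of graph coverings \cite{Le}. The last step in the proof of Main Theorem \ref{th:unique} is a variant of the Brauer construction for permutation modules.

\section{Filtered modules and their crystals}

\subsection{Definitions and notation}
We fix a field $\kk$, a set $I$, an abelian group $\Lambda$ of weights, and elements $\alpha_i\in\Lambda$, $i\in I$. The following framework contains the various notions of a perfect basis.

\begin{definition}
A {\it filtered module} is a vector space $V=\bigoplus_{\mu\in\Lambda}V(\mu)$ equipped, for each $i\in I$, with:

\noindent$\bullet$ an increasing filtration by graded subspaces $V_i^{\le m}$, $m\in\ZZ$, whose union is $V$ and whose intersection is $0$;

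\noindent$\bullet$ linear maps $\bar e_i:\gr_i^mV\to\gr_i^{m-1}V$ of weight $\alpha_i$, where $\gr_i^mV=V_i^{\le m}/V_i^{\le m-1}$.

A {\it morphism} is a linear map which preserves the weights and the filtrations and commutes with all $\bar e_i$.
\end{definition}

For $v\ne0$, let $\ell_i(v)$ be the least $m$ with $v\in V_i^{\le m}$, and let $[v]_i$ be the image of $v$ in $\gr_i^{\ell_i(v)}V$. A {\it partial bijection} of a set is a bijection between two of its subsets.

\begin{definition}\label{def:perfect}
A weight basis $\bB$ of a filtered module is {\it perfect} if each $V_i^{\le m}$ is spanned by a subset of $\bB$, and there are partial bijections $\te_i$ of $\bB$ and scalars $c_i(b)\in\kk^\times$ such that
$$\bar e_i[b]_i=\begin{cases}c_i(b)\,[\te_ib]_i&\text{if $\te_ib$ is defined,}\\0&\text{otherwise.}\end{cases}$$
\end{definition}

By a {\it crystal} we mean a set with a map $\wt$ to $\Lambda$, maps $\ell_i$ to $\ZZ$, and partial bijections $\te_i$ which add $\alpha_i$ to $\wt$ and subtract $1$ from $\ell_i$. Thus a perfect basis is a crystal. In the examples below, Kashiwara's functions $\varepsilon_i,\varphi_i$ are recovered from $\wt$ and $\ell_i$.

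\begin{example}\label{ex:upper}
Let $e_i$ be locally nilpotent operators of weight $\alpha_i$ on $V$. Put $V_i^{\le m}=\ker e_i^{m+1}$ for $m\ge-1$, and let $\bar e_i$ be induced by $e_i$. In \cite[Definition 5.30]{BK} one asks that $\te_ib$ be defined exactly when $e_ib\ne0$, and that then
$$e_ib\in\kk^\times\te_ib+\ker e_i^{\ell_i(b)-1}\ .$$
In this case $e_i^m$ takes the basis vectors with $\ell_i=m$ to non-zero multiples of distinct basis vectors, so each $V_i^{\le m}$ is spanned by basis vectors. Hence the two definitions agree.
\end{example}

\begin{example}\label{ex:lower}
Let $f_i$ be operators of weight $-\alpha_i$ with $\bigcap_nf_i^nV=0$. Replace $\alpha_i$ by $-\alpha_i$, put $V_i^{\le -n}=f_i^nV$ for $n\ge0$, and let $\bar e_i$ be induced by $f_i$. Following \cite{KKKS}, we call the perfect bases of this filtered module {\it dual perfect}.
\end{example}

\begin{example}\label{ex:group}
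Let $G$ be a split connected reductive group over $\kk$ with simple root subgroups $x_i(t)$, and let $V$ be a rational $G$-module. Write $x_i(t)v=\sum_nt^ne_i^{(n)}v$. Let $\ell_i(v)$ be the degree of this polynomial and $e_i^\tp v$ its leading coefficient. Call a weight basis perfect if there are partial bijections $\te_i$, defined exactly where $\ell_i>0$, such that
$$\ell_i(\te_ib)=\ell_i(b)-1,\qquad e_i^\tp b\in\kk^\times e_i^\tp(\te_ib)\ .$$
In characteristic $0$ this is the notion of Example \ref{ex:upper}.

In general, filter $V$ by $\ell_i$. Then $e_i^{(m)}$ embeds $\gr_i^mV$ into $V$. If $V$ has a perfect basis, the argument of Example \ref{ex:upper} shows that it is compatible with the filtrations. Hence the images of these embeddings decrease with $m$, and the equation $e_i^{(m-1)}\bar e_i=e_i^{(m)}$ defines $\bar e_i$ on $\gr_i^mV$ for $m\ge1$. This filtered module does not depend on the basis, and its perfect bases are the ones just defined.
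\end{example}

\subsection{Types, coverings, and local systems}
A {\it word} is a finite sequence of letters $\te_i^{\pm1}$. It acts on any crystal as a partial bijection, the rightmost letter first.

\begin{definition}
The {\it type} $\bar b$ of an element $b$ of a crystal is the function
$$\gamma\mapsto\big(\wt(\gamma b),(\ell_i(\gamma b))_{i\in I}\big)$$
on the set of all words defined at $b$. A crystal is {\it reduced} if distinct elements have distinct types.
\end{definition}

The type of $b$ determines whether $\te_i^{\pm1}b$ is defined and, if so, its type. Hence the set $\overline\BB$ of types of a crystal $\BB$ is a crystal. The map $b\mapsto\bar b$ is a {\it covering}, that is, a surjection which preserves $\wt$, the $\ell_i$ and the domains of the $\te_i^{\pm1}$, and commutes with the $\te_i^{\pm1}$. Coverings preserve types, so each $\tau\in\overline\BB$ has type $\tau$.

If a word is defined at $b$, then so is its free reduction, with the same value. So the freely reduced words $\gamma$ with $\gamma\tau=\tau$ form a subgroup $\Pi_\tau$ of the free group on $I$. It acts on the fiber over $\tau$ of any covering of $\overline\BB$.

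\begin{claim}\label{cl:coverings}
{\rm(a)} Two coverings of $\overline\BB$ are isomorphic crystals if and only if, for one $\tau$ in each connected component of $\overline\BB$, their fibers are isomorphic $\Pi_\tau$-sets.

{\rm(b)} A connected crystal is reduced as soon as some type occurs in it exactly once.
\end{claim}

\begin{proof}
An isomorphism preserves types, and an equivariant bijection $\psi$ of fibers extends by $\psi(\gamma b)=\gamma\psi(b)$. This gives (a). Part (b) holds because words identify the fibers over any two types of one component.
\end{proof}

For instance, a connected crystal is reduced if it has a weight of multiplicity one, or exactly one highest weight element.

\begin{definition}
A {\it local system} $\LL$ on $\overline\BB$ consists of non-zero vector spaces $\LL_\tau$, $\tau\in\overline\BB$, and isomorphisms $T_i:\LL_\tau\to\LL_{\te_i\tau}$, given whenever $\te_i\tau$ is defined. A {\it frame} of $\LL$ is a choice of a basis in each $\LL_\tau$ such that every $T_i$ takes basis vectors to multiples of basis vectors.
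\end{definition}

Forgetting these multiples turns a frame into a crystal which covers $\overline\BB$. The maps $T_i^{\pm1}$ define the {\it monodromy} representation of $\Pi_\tau$ on $\LL_\tau$. Up to rescaling, a frame amounts to a basis of $\LL_\tau$ in which $\Pi_\tau$ acts by monomial matrices, for one $\tau$ in each component.

\section{From perfect bases to local systems}\label{sect:local}

\subsection{Triangularity of morphisms}
For an element $b$ of a crystal put $h_i(b)=(\ell_i(b),p,q)\in\ZZ^3$, where
$$p=\begin{cases}1&\text{if $\te_ib$ is defined,}\\0&\text{otherwise,}\end{cases}\qquad
q=\begin{cases}0&\text{if $\te_i^{-1}b$ is defined,}\\1&\text{otherwise.}\end{cases}$$
We order $\ZZ^3$ lexicographically.

Let $\bB,\bB'$ be perfect bases of filtered modules $V,V'$, and let $g:V\to V'$ be a morphism. Write $g(b)=\sum_{b'\in\bB'}g(b',b)\,b'$ for $b\in\bB$.

\begin{lemma}\label{le:step}
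Suppose that $g(b',b)\ne0$. Then $h_i(b')\le h_i(b)$. If equality holds and $a=\te_i^{\pm1}$ is defined at one of $b,b'$, then it is defined at both, and $g(ab',ab)\ne0$.
\end{lemma}

\begin{proof}
Since $g$ preserves the filtration, $\ell_i(b')\le\ell_i(b)$. We may assume that $\ell_i(b')=\ell_i(b)$.

Let $x\in\bB$ and $x'\in\bB'$ be such that $\ell_i(x)=\ell_i(x')$ and $\te_ix'$ is defined. The coefficients of $[\te_ix']_i$ in $\bar e_ig[x]_i=g\bar e_i[x]_i$ give
\begin{equation}\label{eq:step}
c_i(x')\,g(x',x)=c_i(x)\,g(\te_ix',\te_ix)\ ,
\end{equation}
where the right hand side is $0$ if $\te_ix$ is undefined. Thus if $\te_ib'$ is defined, so is $\te_ib$.

If $\te_i^{-1}b$ is defined, then $[b]_i$ lies in the image of $\bar e_i$, and hence so does $g[b]_i$. This image is spanned by the vectors $[\te_ix']_i$, so $\te_i^{-1}b'$ is defined. We conclude that $h_i(b')\le h_i(b)$. The last assertion follows from \eqref{eq:step} for $(x',x)=(b',b)$ or $(\te_i^{-1}b',\te_i^{-1}b)$.
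\end{proof}

Choose once and for all a well-ordering of the pairs $(\gamma,i)$, where $\gamma$ is a word and $i\in I$, in which shorter words come first. To an element $b$ attach the sequence $\big(h_i(\gamma b)\big)_{(\gamma,i)}$, with the entry $\infty$ if $\gamma b$ is undefined. This sequence and $\wt(b)$ together carry the same information as $\bar b$. Comparing sequences at the first position where they differ gives a total order $\preceq$ on the types of each weight.

\begin{proposition}\label{pr:triangular}
If $g(b',b)\ne0$, then $\bar b'\preceq\bar b$.
\end{proposition}

\begin{proof}
The weights of $b$ and $b'$ agree. Suppose that their sequences first differ at $(\gamma,i)$. Then $\gamma=a_n\cdots a_1$ is defined at one of $b,b'$ at least. Put $\gamma_k=a_k\cdots a_1$. For $k<n$ the sequences agree at all positions $(\gamma_k,j)$. By Lemma \ref{le:step} and induction on $k\le n$, the word $\gamma_k$ is defined at both $b$ and $b'$, and $g(\gamma_kb',\gamma_kb)\ne0$. One more application of the lemma gives $h_i(\gamma b')\le h_i(\gamma b)$.
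\end{proof}

\subsection{Classification of perfect bases and their crystals}
Let $\bB$ be a perfect basis of $V$. Denote by $\overline\BB(V)$ the crystal of its types and by $\bB_\tau$ the set of its elements of type $\tau$. For any type $\tau$, let $V^{\preceq\tau}$ and $V^{\prec\tau}$ be the spans of those $b\in\bB$ of weight $\wt(\tau)$ for which $\bar b\preceq\tau$ and $\bar b\prec\tau$, respectively. Then
$$\LL_\tau=V^{\preceq\tau}/V^{\prec\tau}$$
has the basis $\bB_\tau$, and the formula $T_i(b)=c_i(b)\,\te_ib$ defines a local system $\LL(V)$ on $\overline\BB(V)$.

\begin{maintheorem}\label{th:classification}
Let $V$ be any filtered module which has a perfect basis.
\begin{enumerate}
\item[(a)] The subspaces $V^{\preceq\tau}$ and $V^{\prec\tau}$, the crystal $\overline\BB(V)$, and the local system $\LL(V)$ do not depend on the perfect basis.
\item[(b)] Each perfect basis projects to a frame of $\LL(V)$ with the same crystal, and every frame arises in this way.
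\item[(c)] Two perfect bases project to the same frame if and only if they differ by an automorphism of the filtered module $V$ which acts trivially on $\LL(V)$.
\end{enumerate}
In particular, the crystals of the perfect bases of $V$ are precisely the crystals of the frames of $\LL(V)$.
\end{maintheorem}

\begin{proof}
(a) Let $\bB,\bB'$ be perfect bases. Proposition \ref{pr:triangular}, applied to the identity of $V$ in both directions, shows that they define the same subspaces. The set $\overline\BB(V)$ consists of the types with $\LL_\tau\ne0$, so it is also the same. The transition matrix between the two bases of $\LL_\tau$ is $(g(b',b))_{b'\in\bB'_\tau,\,b\in\bB_\tau}$, where $g$ is the identity. Equation \eqref{eq:step} for these pairs says that the two definitions of $T_i$ agree.

(b) The first assertion follows from (a) and the definition of $T_i$. Let $Y$ be any frame. Identify $\LL_\tau$ with the span $V_\tau\subset V$ of $\bB_\tau$, so that $Y$ becomes a weight basis of $V=\bigoplus_\tau V_\tau$. The space $V_i^{\le m}$ is the sum of the $V_\tau$ with $\ell_i(\tau)\le m$. On $V_\tau$, the map $\bar e_i$ is $T_i$ if $\te_i\tau$ is defined, and $0$ otherwise. Hence $Y$ is a perfect basis, and its crystal is that of the frame. Since coverings preserve types, its elements in $V_\tau$ have type $\tau$. So it projects to the given frame.

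(c) If $\bB$ and $\bB'$ give the same frame, the resulting bijection $\bB\to\bB'$ is an isomorphism of crystals. It preserves the $c_i$, which are the matrix entries of the $T_i$. Its linear extension is therefore an automorphism of $V$, and it acts trivially on $\LL(V)$. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:two bases}
Let $\bB,\bB'$ be perfect bases of a filtered module.
\begin{enumerate}
\item[(a)] Every type occurs equally often in $\bB$ and in $\bB'$.
\item[(b)] If all connected components of both crystals are reduced, then the crystals are isomorphic.
\item[(c)] If every connected component of $\bB$ contains a vector of $\bB'$, then the two frames agree up to rescaling, and the crystals are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), both numbers equal $\dim\LL_\tau$. In (b), each crystal consists of copies of the components of $\overline\BB(V)$, and the component of $\tau$ occurs $\dim\LL_\tau$ times. In (c), a common vector has the same type in both bases, since its type is determined by the subspaces $V^{\preceq\tau}$. Transporting the common vectors by the $T_i^{\pm1}$, we see that each vector of the first frame is proportional to a vector of the second. As both frames consist of bases, they agree up to rescaling.
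\end{proof}

\begin{remark}\label{rem:BK}
In the setting of \cite{BK} every component contains a highest weight vector, so \eqref{eq:BK} implies the hypothesis of (c). After rescaling $\bB'$, Theorem \ref{th:classification}(c) gives an automorphism $g$ with $g(\bB)=\bB'$ which is the identity on $V^+$. It commutes with the maps $v\mapsto e_i^{\ell_i(v)}v$. Thus any sequence of these maps which takes $b$ into $V^+$ takes $g(b)$ to the same vector, with the same exponents. This is the leading term property in \cite[Main Theorem 5.37]{BK}.
\end{remark}

\subsection{Aperiodic crystals}
Parts (b) and (c) of Corollary \ref{cor:two bases} require information about both bases. In applications only one of them is known.

\begin{definition}
A perfect basis is {\it normalized} if $c_i(b)$ depends only on $i$ and $\bar b$. A crystal is {\it aperiodic} if, for every element $b$ and word $\gamma$, the conditions $\overline{\gamma b}=\bar b$ and $\gamma^nb=b$ for some $n\ge1$ imply $\gamma b=b$.
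\end{definition}

Aperiodicity is checked on each connected component separately. It is not affected by a shift of weights, and it holds for reduced components.

\begin{maintheorem}\label{th:unique}
Suppose that a filtered module has a normalized perfect basis $\bB$ with an aperiodic crystal. Then the crystal of every perfect basis $\bB'$ is isomorphic to that of $\bB$.
\end{maintheorem}

\begin{proof}
Fix $\tau\in\overline\BB(V)$. Put $\Pi=\Pi_\tau$ and $L=\LL_\tau$, and let $X,Y$ be the bases of $L$ given by $\bB,\bB'$. By Theorem \ref{th:classification} and Claim \ref{cl:coverings}(a), it suffices to show that the lines of $X$ and the lines of $Y$ form isomorphic $\Pi$-sets.

Since $\bB$ is normalized, $\gamma\in\Pi$ acts on $L$ as a scalar $\chi(\gamma)$ times a permutation of $X$, and $\chi$ is a character of $\Pi$. Twisting by $\chi^{-1}$ does not change the action on lines, so we may assume that $\Pi$ permutes $X$.

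Let $v\ne0$ satisfy $\gamma^nv\in\kk v$ for some $n\ge1$. The support of $v$ in $X$ is finite and stable under $\gamma^n$. By aperiodicity, $\gamma$ fixes it pointwise, and so $\gamma v=v$. Apply this to $v\in Y$. The case $n=1$ shows that the stabilizer of the line $\kk v$ fixes $v$. We can therefore rescale $Y$ so that $\Pi$ permutes it. The general case shows that no $\gamma$ has a finite cycle of length greater than $1$ on $Y$.

It follows that, for any subgroup $H\subset\Pi$, each finite $H$-stable subset of $X$ or of $Y$ is fixed pointwise. Hence both $X^H$ and $Y^H$ are bases of $L^H$. The space
$$L[H]=L^H\Big/\sum_{K\supsetneq H}L^K$$
thus has a basis consisting of the points of $X$ with stabilizer exactly $H$. The normalizer of $H$ permutes this basis, and its orbits correspond to the $\Pi$-orbits in $X$ isomorphic to $\Pi/H$. So the number of such orbits is the dimension of the space of coinvariants of the normalizer on $L[H]$. The same is true for $Y$, and therefore $X\cong Y$.
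\end{proof}

The next example shows that neither hypothesis can be omitted. It also shows that \eqref{eq:BK} cannot simply be deleted from \cite[Main Theorem 5.37]{BK}.

\begin{example}\label{ex:Borel}
Let $\bb$ be the Borel subalgebra of $\mathfrak{sl}_4(\CC)$, and let $A_1,A_3$ be automorphisms of a finite-dimensional space $E$. Let $V$ have a copy of $E$ in each of the weights
$$0,\quad-\alpha_1,\quad-\alpha_2,\quad-\alpha_3,\quad-\alpha_1-\alpha_2,\quad-\alpha_2-\alpha_3\ .$$
Let $e_i$ act as the identity between any two of these weights which differ by $\alpha_i$, except that $e_2:V(-\alpha_j-\alpha_2)\to V(-\alpha_j)$ is $A_j$ for $j=1,3$. The operators $e_i^2$, $e_1e_3$, $e_3e_1$ and all cubic monomials vanish, so $V$ is a $\bb$-module. Up to rescaling, its perfect bases correspond to the bases of $E=V(0)$ in which $A_1$ and $A_3$ are monomial.

(a) Let $E=\CC^2$, $A_3=1$, and let $A_1$ exchange the coordinates. An eigenbasis gives an aperiodic crystal with two components. The standard basis gives a connected crystal.

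(b) The group $GL_3(\mathbb F_2)$ has two generators. Its actions on the points and on the lines of the Fano plane are not isomorphic, but they give the same complex representation $E$ (this is a classical Gassmann pair, see \cite{Pe}). Taking the generators for $A_1,A_3$, we obtain two perfect bases with all $c_i(b)=1$ whose crystals are connected and not isomorphic.
\end{example}

\section{Perfect bases of $G$-modules in arbitrary characteristic}

\subsection{Modules with a good filtration}
We use the notation of Example \ref{ex:group}. Let $U$ be the positive maximal unipotent subgroup of $G$. For dominant $\lambda$, let $\nabla(\lambda)$ be the dual Weyl module and $B(\lambda)$ Kashiwara's crystal. A {\it good filtration} of $V$ is a finite or infinite chain of submodules $0=V_0\subset V_1\subset\cdots$ with union $V$ and with $V_n/V_{n-1}\cong\nabla(\lambda_n)$; see \cite[II.4.16]{Ja}.

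We need the following properties of the dual canonical basis (\cite{K91}, \cite[Section 5]{K93}, \cite[Chapter 14]{Lu}). They hold over $\ZZ$, and hence over $\kk$. Let $U$ act on $\kk[U]$ by right translations.

\smallskip
\noindent$\bullet$ The space $\kk[U]$ has a weight basis $\{\phi_b:b\in B(\infty)\}$ such that $\ell_i(\phi_b)=\varepsilon_i(b)$ and $e_i^\tp\phi_b=\phi_{\te_i^{\,m}b}$, where $m=\varepsilon_i(b)$.

\noindent$\bullet$ If $\xi$ is the highest weight coordinate on $\nabla(\lambda)$, then the map $v\mapsto(u\mapsto\xi(uv))$ identifies $\nabla(\lambda)$ with the span of the $\phi_b$ for $b\in B(\lambda)$. The inclusion $B(\lambda)\subset B(\infty)$ commutes with the $\te_i$ and shifts weights by $-\lambda$.

\begin{maintheorem}\label{th:good}
Let $G$ be a split connected reductive group over any field.
\begin{enumerate}
\item[(a)] A module with a good filtration with quotients $\nabla(\lambda_n)$ has a perfect basis. The crystal of each of its perfect bases is isomorphic to $\bigsqcup_nB(\lambda_n)$.
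\item[(b)] Conversely, if a finite-dimensional module has a perfect basis whose crystal is a disjoint union of crystals $B(\lambda)$, then it has a good filtration.
\end{enumerate}
\end{maintheorem}

\begin{proof}
The following lemma takes the place of complete reducibility.

\begin{lemma}\label{le:section}
Let $V$ be any $G$-module containing $\nabla(\lambda)$. Then the projection $V\to V/\nabla(\lambda)$ has a weight-preserving linear section $s$ such that $\ell_i(sv)=\ell_i(v)$ and $e_i^\tp(sv)=s(e_i^\tp v)$ for all $i$ and all non-zero weight vectors $v$.
\end{lemma}

\begin{proof}
Extend $\xi$ to a functional on $V$ which vanishes on $V(\mu)$ for $\mu\ne\lambda$. The formula $j(v)(u)=\xi(uv)$ defines a $U$-equivariant map $j:V\to\kk[U]$. Let $r:V\to\nabla(\lambda)$ be the composition of $j$ with the projection which kills all $\phi_b$ with $b\notin B(\lambda)$. Then $r$ preserves weights and is the identity on $\nabla(\lambda)$.

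Let $0\ne v\in V(\mu)$. Put $m=\ell_i(v)$ and $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. We claim that
\begin{equation}\label{eq:retraction}
r(e_i^{(m)}v)=e_i^{(m)}r(v)\ .
\end{equation}
Consider the module over the $i$-th $SL_2$ generated by $v$. By density of the big cell, its weights are at most $\mu_i+2m$. It has the weight $-\mu_i$, so
\begin{equation}\label{eq:length}
m\le\mu_i+2m\ .
\end{equation}
Now $j(v)$ is a combination of vectors $\phi_b$ of weight $\mu-\lambda$ with $\varepsilon_i(b)\le m$. Those with $\varepsilon_i(b)<m$ contribute to neither side of \eqref{eq:retraction}. Let $\varepsilon_i(b)=m$. If $b\in B(\lambda)$, then $\te_i^{\,m}b\in B(\lambda)$. Conversely, if $\te_i^{\,m}b\in B(\lambda)$, then this element is the top of an $i$-string of $B(\lambda)$ with $\mu_i+2m+1$ elements, and this string contains $b$ by \eqref{eq:length}. This proves \eqref{eq:retraction}.

Let $s$ be the section with image $\ker r$. If $v\in\ker r$ is a non-zero weight vector, then $e_i^\tp v\in\ker r$ by \eqref{eq:retraction}. Hence $e_i^\tp v$ has non-zero image in $V/\nabla(\lambda)$, which gives both assertions.
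\end{proof}

We now prove (a). Let $s_n:V/V_n\to V/V_{n-1}$ be the section given by the lemma. Let $\bB_n$ be the dual canonical basis of $\nabla(\lambda_n)\subset V/V_{n-1}$. Then
$$\bB=\bigsqcup_ns_1\cdots s_{n-1}(\bB_n)$$
is a weight basis of $V$. By the lemma, it is perfect, with crystal $\bigsqcup_nB(\lambda_n)$ and with all $c_i(b)=1$. The components of this crystal are reduced by Claim \ref{cl:coverings}(b), so Theorem \ref{th:unique} applies.

Part (b) follows from a standard dimension count. List the dominant weights of $V$ as $\mu_1,\ldots,\mu_t$, so that $\mu_a<\mu_b$ implies $a<b$. Let $W_a$ be the largest submodule whose dominant weights are among $\mu_1,\ldots,\mu_a$, and put $E_a=W_a(\mu_a)$. No weight of $W_a$ is greater than $\mu_a$. Hence $E_a\subset V^U$, and Frobenius reciprocity gives a map $W_a\to\nabla(\mu_a)\otimes E_a$ with kernel $W_{a-1}$.

If $B(\mu_a)$ occurs $n_a$ times in the crystal, then $\dim E_a\le n_a$, since $V^U$ lies in the span of the highest weight elements of the basis. Therefore
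$$\dim V\le\sum_a\dim\nabla(\mu_a)\dim E_a\le\sum_an_a|B(\mu_a)|=\dim V\ .$$
It follows that $W_a/W_{a-1}\cong\nabla(\mu_a)\otimes E_a$ for all $a$, and the proof of Theorem \ref{th:good} is complete.
\end{proof}

\subsection{A $G$-module with two crystals}
In characteristic $0$ every $G$-module is a direct sum of modules $\nabla(\lambda)$, so its crystal is unique. The corresponding statement fails in every positive characteristic.

\begin{proposition}\label{pr:char p}
Let $\kk$ be algebraically closed of characteristic $p>0$. There is a finite-dimensional $SL_2^3$-module with two perfect bases whose crystals are not isomorphic.
\end{proposition}

\begin{proof}
Realize the $SL_2$-module $\nabla(n)$ as the space of forms of degree $n$ in $x,y$. The monomial $x^ay^b$ has $\ell=b$ and $e^\tp(x^ay^b)=x^n$. Define
$$\partial:\nabla(2p)\to\nabla(2p-2),\qquad\partial(x^ay^b)=a\,x^{a-1}y^{b-1}\ ,$$
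where the right hand side is $0$ if $p$ divides $a$. This map is equivariant because $df=\partial f\cdot(y\,dx-x\,dy)$. Its image is spanned by all monomials except $o=(xy)^{p-1}$. So the coefficient of $o$ is an invariant functional $\eta$.

Index the factors of $SL_2^3$ by $i\in\ZZ/3$. Let $P_i$ and $N_i$ be the modules $\nabla(2p)$ and $\nabla(2p-2)$ over the $i$-th factor. Let $A_0$ be an automorphism of a finite-dimensional space $E$, and put $A_1=A_2=1$. Define $V$ as the module of all tuples
$$w_i\in P_i\otimes E,\qquad u_i\in N_i\otimes N_{i+1}\otimes E\qquad(i\in\ZZ/3)$$
such that $(1\otimes\eta)u_i=\partial w_i$ and $(\eta\otimes1)u_i=A_i\partial w_{i+1}$.

Let $Z$ be a basis of $E$ in which $A_0$ is monomial. The following vectors, for $i\in\ZZ/3$ and $z\in Z$, form a basis of $V$:
\begin{enumerate}
\item[(1)] $m\otimes m'\otimes z$, where $m\in N_i$ and $m'\in N_{i+1}$ are monomials other than $o$;
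\item[(2)] $v_i(m,z)=m\otimes z+\partial m\otimes o\otimes z+o\otimes\partial m\otimes A_{i-1}z$, where $m\in P_i$ is a monomial, and the summands are the components $w_i$, $u_i$, $u_{i-1}$.
\end{enumerate}
For $v_i(m,z)$, the values of $\ell_i$ and $e_i^\tp$ are those of the first summand. If $\partial m\ne0$, their values for the indices $i+1$ and $i-1$ are those of the second and the third summand, respectively. If $\partial m=0$, then $\ell_{i\pm1}=0$. Hence the basis is perfect, and its non-trivial $i$-strings are as follows:

\noindent$\bullet$ the vectors $v_i(m,z)$ with fixed $z$;

\noindent$\bullet$ the vectors (1) in which the factor from $N_i$ varies and the other two factors are fixed, completed in the position of $o$ by the unique vector (2) which has a multiple of the missing tensor as a summand.

The strings of the second kind join the string $v_i(\cdot,z)$ to the string $v_{i+1}(\cdot,z')$ exactly when $A_iz'\in\kk z$, and every basis vector is joined to some $v_i(\cdot,z)$. So the components of the crystal correspond to the orbits of $A_0$ on the lines of $Z$. Take for $A_0$ a cyclic permutation matrix of size $n\ge2$ prime to $p$. The standard basis gives a connected crystal, and an eigenbasis gives a crystal with $n$ components.
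\end{proof}

\section{Dual perfect bases of extremal weight modules}

\subsection{Global bases}
Let $\gg$ be a symmetrizable Kac--Moody algebra. For an integral weight $\lambda$, let $V(\lambda)$ be the extremal weight module over $U_q(\gg)$, and let $B(\lambda)$ be its crystal \cite[Section 8]{K94}. For $\lambda$ dominant or antidominant, this is the simple highest or lowest weight module. In this section $M$ is one of the modules
\begin{equation}\label{eq:modules}
V(\lambda)\quad\text{($\lambda$ arbitrary)},\qquad V(\lambda)\otimes V(-\mu)\quad\text{($\lambda,\mu$ dominant)}\ ,
\end{equation}
and $B(M)$ is $B(\lambda)$ or $B(\lambda)\otimes B(-\mu)$, respectively.

The module $M$ is integrable and has a global basis $\{G(b):b\in B(M)\}$ \cite{K94,Lu}. We recall how such a basis behaves under the $i$-th $U_q(\mathfrak{sl}_2)$; see \cite[Section 6]{K02}. The sum $M^{\ge d}$ of all simple submodules of dimension greater than $d$ is spanned by the $G(b)$ with $\varepsilon_i(b)+\varphi_i(b)\ge d$. If $\varepsilon_i(b)=0$ and $\varphi_i(b)=d$, then
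$$f_i^{(n)}G(b)\equiv G(\tilde f_i^{\,n}b)\mod M^{\ge d+1}\ .$$

In a weight $\nu$, the subspace $f_i^nM$ coincides with $M^{\ge\langle\nu,\alpha_i^\vee\rangle+2n}$. Hence the global basis is dual perfect in the sense of Example \ref{ex:lower}. Its partial bijections are the $\tilde f_i$, and $\ell_i=-\varepsilon_i$. The scalar $c_i(b)$ is the quantum integer $[\varepsilon_i(b)+1]_i$, so the basis is normalized.

All this remains true for the $\gg$-module obtained by setting $q=1$ in the span of the global basis. Indeed, the specialized spaces $M^{\ge d}$ are $\mathfrak{sl}_2$-submodules with isotypic successive quotients and zero intersection, so they again form the isotypic filtration.

\subsection{Affine algebras}

\begin{maintheorem}\label{th:affine}
Let $\gg$ be of affine type, twisted or untwisted. Then the crystal of every dual perfect basis of a module $M$ in \eqref{eq:modules}, or of its specialization at $q=1$, is isomorphic to $B(M)$.
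\end{maintheorem}

\begin{proof}
By Theorem \ref{th:unique}, it is enough to prove that $B(M)$ is aperiodic. We use four known facts. Here $\delta$ is the null root and the $\varpi_j$ are the level zero fundamental weights.
\begin{enumerate}
\item[(1)] Each component of $B(\lambda)\otimes B(-\mu)$ is a component of the crystal of the modified quantum group, and hence is isomorphic to a component of some $B(\nu)$. Also $B(w\nu)\cong B(\nu)$ for $w$ in the Weyl group \cite[Sections 2.1, 8.2, 9.3]{K94}.
\item[(2)] If $\nu$ has level zero, then each component of $B(\nu)$ is isomorphic, up to a shift of weights by a multiple of $\delta$, to a component of a product $\widehat B=B(\varpi_{j_1})\otimes\cdots\otimes B(\varpi_{j_m})$ \cite[Theorem 4.16]{BN}.
\item[(3)] The group $\ZZ$ acts freely on $B(\varpi_j)$, commuting with the Kashiwara operators and shifting weights by multiples of $\delta$. The quotient is a finite simple crystal \cite[Section 5]{K02}.
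\item[(4)] A tensor product of simple crystals is simple. A simple crystal is connected and has a weight (modulo $\delta$) of multiplicity one; see \cite{AK} and \cite[Section 4]{K02}.
\end{enumerate}
By (1), we only need to consider $B(\nu)$. If $\nu$ has non-zero level, it is conjugate to a dominant or an antidominant weight. Then $B(\nu)$ is reduced by Claim \ref{cl:coverings}(b).

In level zero, by (2), it suffices to consider $\widehat B$. By (3) and (4), the group $\ZZ^m$ acts freely on $\widehat B$, commuting with all words, and the quotient is simple. In particular, the quotient is reduced. Suppose that $\gamma b$ and $b$ have the same type. Then their images in the quotient have the same type, so they coincide. Thus $\gamma b=z\cdot b$ for some $z\in\ZZ^m$, and $\gamma^nb=(nz)\cdot b$. If $\gamma^nb=b$ with $n\ge1$, then $z=0$ and $\gamma b=b$.
\end{proof}

\begin{remark}
Suppose that a finite-dimensional module has a perfect (or dual perfect) basis whose crystal is simple. Then each type occurs once. By Corollary \ref{cor:two bases}(a), every other basis of the same kind has this crystal, and no normalization is needed.
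\end{remark}

\begin{example}\label{ex:loop}
Uniqueness does not extend to all integrable modules. Let $A$ exchange the coordinates of $E=\CC^2$. Let $\mathfrak{sl}_2[t,t^{-1}]$ act on $\CC^2\otimes E$, with $t$ acting by $A$, and take weights modulo $\delta$. Tensoring the weight basis of $\CC^2$ with an eigenbasis of $A$ gives a perfect basis whose crystal consists of two cycles of length $2$. The standard basis of $E$ gives one cycle of length $4$. Both bases are also dual perfect.
\end{example}

\section{Conjectures and open questions}\label{sect:open}

Let $\gg$ be symmetrizable of indefinite type, and let $M$ be as in \eqref{eq:modules}. Theorem \ref{th:classification} still applies. It shows that the crystal of any dual perfect basis of $M$ covers the same reduced crystal as $B(M)$, with the same number of elements over each type. We have not proved that the two coverings are isomorphic, because the proof of Theorem \ref{th:affine} uses the structure of level zero crystals. By Theorem \ref{th:unique}, the following statement would suffice.

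\begin{conjecture}
For every symmetrizable Kac--Moody algebra and every integral weight $\lambda$, the crystal $B(\lambda)$ is aperiodic.
\end{conjecture}

The conjecture holds if $\lambda$ or $-\lambda$ lies in the Tits cone, since $B(\lambda)$ is then reduced. It holds for all $\lambda$ in affine type by the proof of Theorem \ref{th:affine}.

\end{document}
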